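# Symmetrised Characterisation of Quantum Noise: A Sharp Threshold at the Hashing Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether error correction can protect a quantum processor depends on how many qubits its noise affects at once. Local symmetrisation estimates the probability of a $w$-qubit error on $n$ qubits with $n^{O(w)}$ experiments. We determine how far this cost can be reduced for arbitrary correlated noise. Without ancillas, $O(\epsilon^{-2})$ experiments and polynomial-time processing give all these probabilities to precision $\epsilon$ for $w\le0.189n$. The probes are entangled only within blocks of $O(\log(n/\epsilon))$ qubits, and logarithmic block size is necessary. The range is optimal: at any fixed relative weight between the hashing bound $0.1893\ldots$ and $1$, every ancilla-free protocol needs $2^{\Omega(n)}$ uses of the channel, even with adaptive and coherent control. We locate the threshold for every amount of quantum memory, and find the optimal trade-off between cost and weight resolution beyond it. The lower bound rests on a new dimension-free inequality for Schatten norms.

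---

A code of distance $2t+1$ corrects all errors on at most $t$ qubits, so the distribution of error weights is a basic measure of the noise in a quantum device. Emerson *et al.* [1] showed that this distribution can be probed by twirling with single-qubit Clifford gates (see also [2]). Their estimate of the probability $p_w$ of a weight-$w$ error takes $n^{O(w)}$ experiments. Flammia and O'Donnell [3] later estimated all individual Pauli error rates with $O(\epsilon^{-2}\log(n/\epsilon))$ product probes, but $p_w$ is a sum of $3^w\binom nw$ such rates. With $n$ ancillas, Bell measurements sample the error directly. Without them, Bluhm, Caro and Oufkir [4] test whether a Hamiltonian is $w$-local, using stabiliser states on the whole register and $n^{O(w)}$ classical processing. The known exponential lower bounds for limited quantum memory [5–7] concern all $4^n$ Pauli eigenvalues of a channel, and do not decide whether the $n+1$ numbers $p_w$ are accessible. Here we show that their cost jumps from constant to exponential at an explicit threshold, and we give a computationally efficient protocol that reaches it.

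Let $\Lambda(\rho)=\sum_{E,E'}\chi_{EE'}E\rho E'$ be an arbitrary $n$-qubit channel, expanded in Pauli operators. Write $|E|$ for the number of non-identity factors of $E$. The quantities of interest are

$$p_w=\sum_{|E|=w}\chi_{EE},\qquad F_t=\sum_{w\le t}p_w .$$

Conjugation by a uniformly random Pauli operator turns $\Lambda$ into the channel that applies $E$ with probability $\chi_{EE}$. For this twirled noise, $1-F_t$ bounds the failure probability of a distance-$(2t+1)$ code.

A protocol has *$k$ qubits of memory* if, during each call to $\Lambda$, it holds at most $k$ qubits besides the $n$ on which $\Lambda$ acts. Between calls it may perform any operations and measurements, and it may keep an unlimited classical record. We count calls and require success probability $2/3$. The threshold is governed by

$$h(a)=-a\log_2a-(1-a)\log_2(1-a)+a\log_23 .$$

This function increases on $[0,3/4]$ and decreases on $[3/4,1]$. It equals $1$ at the hashing bound $a\approx0.1893$ [8].

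One run of our protocol splits the qubits at random into small blocks and shares the memory, if any, among them. Each block is prepared in a random stabiliser state. We apply the twirled channel, measure the syndromes, and decode each block separately. Identifying errors by random syndromes goes back to hashing [8] and has been used for sparse noise [9]. With a single block, the run is essentially the test of [4] applied to a channel. Random small blocks make the circuits small and the decoding efficient, whatever the correlations in the noise.

**Theorem 1.** *For each $\gamma>0$ there is a constant $C$ such that the following holds for all large $n$, all $0\le k\le n$ and all $2^{-n/C}\le\epsilon\le1/2$. A non-adaptive protocol with $k$ qubits of memory and $\lceil15\epsilon^{-2}\rceil$ calls estimates $p_t$ and $F_t$ to within $\epsilon$, simultaneously for all $t$ with*

$$h(t/n)\le1+k/n-\gamma .$$

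*It uses Clifford circuits on disjoint blocks of at most $C\log(n/\epsilon)$ qubits, and classical time polynomial in $n/\epsilon$.*

The order $\epsilon^{-2}$ is optimal, because a mixture of errors of two weights can be simulated from one coin toss per call. No code on $n$ qubits corrects more than $(n+1)/6$ errors [10], and $h(1/6)<0.92$. So Theorem 1 with $k=0$ already gives the failure bound $1-F_t$ for every qubit code of large length.

Our main result is that the range in Theorem 1 cannot be enlarged, even if the weight is required only approximately. Call a number in $[F_t-\epsilon,\,F_{t+g-1}+\epsilon]$ an estimate of $F_t$ at *resolution* $g$. Resolution $1$ is ordinary estimation.

**Theorem 2.** *Fix $0<\epsilon<1/2$, $0<\alpha<1$ and $\kappa\ge0$ with $h(\alpha)>1+\kappa$. Let $t=\lfloor\alpha n\rfloor$, $k\le\kappa n$ and $1\le g\le\sqrt n/\log n$. The least number of calls with which a protocol with $k$ qubits of memory can estimate $F_t$ at resolution $g$ is*

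$$\exp\!\big(\Theta(n/g^2)\big).$$

*Estimating $p_t$ to within $\epsilon$ takes $\exp(\Theta(n))$ calls. The lower bounds hold even for Pauli channels. The upper bounds are attained with the product probes of [1].*

The memory needed for efficient estimation at relative weight $\alpha$ is therefore $n\max\{0,h(\alpha)-1\}+o(n)$ qubits. With less, entanglement, adaptivity and coherent control improve on product probes by at most a constant factor in the exponent.

To prove the lower bound, we attach a phase $e^{i\theta}$ to each error of a depolarising channel. The resulting map has diamond norm $1$, as does every tensor power of it. We show that it nevertheless contracts a Schatten norm of index slightly above $1$, at a rate set by the full entropy $h$ of the error and for any size of ancilla. When this rate exceeds what $n+k$ qubits can absorb, the trace norm of the output decays exponentially. Fourier analysis then produces two nearly indistinguishable channels whose errors almost always have weights $t$ and $t+g$ respectively.

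The block size in Theorem 1 is also optimal. Say that a protocol has *block size* $b$ if each run prepares a fresh ancilla-free probe that is a product over blocks of at most $b$ qubits, applies $\Lambda$ once, and measures. The blocks and probes may be chosen adaptively, and the measurement may be global.

**Theorem 3.** *Fix $0<\epsilon<1/2$ and $0<\alpha<1$. There is a constant $C$ such that, for large $n$, estimating $p_t$ or $F_t$ at $t=\lfloor\alpha n\rfloor$ with block size $b$ takes at least $\exp(nC^{-b})/(Cn)$ calls. A polynomial number of calls thus requires $b=\Omega(\log n)$. For $b=1$, the optimal number of calls for $p_w$ is $2^{\Theta(w)}$ as $w\to\infty$, uniformly in $n\ge2w$.*

| Probes | Weight $w$ | Calls to estimate $p_w$ |
|---|---|---|
| Product, as analysed in [1] | any | $n^{O(w)}$ |
| Product (Theorem 3) | $w\le n/2$ | $2^{\Theta(w)}$ |
| Logarithmic blocks, memory $\kappa n$ (Theorem 1) | $\alpha n$, with $h(\alpha)<1+\kappa$ | $O(1)$ |
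| Arbitrary, memory $\kappa n$ (Theorem 2) | $\alpha n$, with $h(\alpha)>1+\kappa$ | $2^{\Theta(n)}$ |

**Table I. Summary of results** at fixed precision.

The protocol assumes ideal preparation and measurement, and its random blocks need not be geometrically local. It would be useful to know how much of Theorem 1 survives imperfect control. The constant in the exponent of Theorem 2, and the behaviour at $h(\alpha)=1+\kappa$, also remain open.

## Appendix A: Analysis of the Protocol

We prove Theorem 1. Call a weight $w$ *admissible* if $h(w/n)\le1+k/n-\gamma$. By uniform continuity, choose $\nu>0$ such that $|a-a'|\le\nu$ implies $|h(a)-h(a')|\le\gamma/2$. Choose $b=O_\gamma(\log(n/\epsilon))$ such that

$$4n\,2^{-\gamma b/2}+2n\,e^{-2\nu^2b}\le\epsilon/2 .\tag{A1}$$

If $C$ is large enough, the hypotheses give $b\le n$. Fix sizes $b_j\in[b,2b)$ with sum $n$. One run is as follows.

1. Assign the qubits uniformly at random to blocks of sizes $b_j$. Add $\lfloor kb_j/n\rfloor$ memory qubits to block $j$, and let $\ell_j$ be its total size.
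2. Prepare $U_j|0\rangle^{\otimes\ell_j}$ in each block, with independent uniformly random Clifford operators $U_j$.
3. Apply $\Lambda$ conjugated by a uniformly random Pauli operator. Undo each $U_j$ and measure in the computational basis. The outcome in block $j$ is its syndrome.
4. Let $L_j$ be the set of Pauli operators $E'$ on the $b_j$ system qubits with $h(|E'|/b_j)\le1+k/n-\gamma/2$. If in every block exactly one member of $L_j$ has the observed syndrome, output the total weight $\widehat W$ of these members. Otherwise output $\widehat W=n+1$.

Because of the twirl, we may suppose that an error $E$ is drawn with probability $\chi_{EE}$, independently of the blocks and the $U_j$. Fix $E$, and let $E_j$ be its restriction to block $j$.

An operator $E'\ne E_j$ has the same syndrome as $E_j$ exactly when $U_j^\dagger E'E_jU_j$ is diagonal. Up to a phase, this operator is a uniformly random non-identity Pauli operator. The probability is therefore $(2^{\ell_j}-1)/(4^{\ell_j}-1)<2^{-\ell_j}$. Since $3^m\binom{b_j}{m}\le2^{b_jh(m/b_j)}$, we have

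$$|L_j|\le(b_j+1)2^{b_j(1+k/n-\gamma/2)},\qquad \ell_j\ge b_j(1+k/n)-1 .$$

So the probability that some block has a false match is at most $4n2^{-\gamma b/2}$. This holds for errors of every weight.

Next, $|E_j|$ is hypergeometric. Hoeffding's inequality for sampling without replacement [11] gives

$$\Pr\Big[\big|\,|E_j|/b_j-|E|/n\,\big|>\nu\Big]\le2e^{-2\nu^2b}.$$

Thus, if $|E|$ is admissible, every $E_j$ lies in $L_j$ except with probability $2ne^{-2\nu^2b}$.

By (A1), two statements hold together with probability at least $1-\epsilon/2$. First, $\widehat W\in\{|E|,n+1\}$. Second, $\widehat W=|E|$ if $|E|$ is admissible. For any set $T$ of admissible weights, it follows that

$$\Big|\Pr[\widehat W\in T]-\sum_{w\in T}p_w\Big|\le\epsilon/2 .$$

The Dvoretzky–Kiefer–Wolfowitz inequality [12] says that after $N$ runs the empirical distribution function of $\widehat W$ is uniformly within $\epsilon/4$ of the true one, except with probability $2e^{-N\epsilon^2/8}$. For $N\ge15\epsilon^{-2}$ this is less than $1/3$. Every interval of admissible weights is then estimated to within $\epsilon$.

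If $t$ is admissible, so is every weight in $[0,t]$ or every weight in $[t,n]$. This gives $p_t$ and $F_t$. Decoding by enumeration takes time $n2^{O(b)}$ per run, which is polynomial in $n/\epsilon$. ∎

## Appendix B: Depolarising Maps with a Phase

Let $0<a<1$. On the single-qubit Pauli operators define

$$\lambda_I=1-a,\quad\omega_I=1,\qquad\lambda_P=a/3,\quad\omega_P=e^{i\theta}\quad(P\ne I),$$

and set $\Phi_\theta(X)=\sum_P\lambda_P\,\omega_P\,PXP$. The Shannon entropy of $\lambda$ is $h(a)$. We write $\|\cdot\|_q$ for the Schatten norm and $\langle A,B\rangle=\operatorname{tr}A^\dagger B$.

Schatten norms near $q=1$ are a familiar route to strong converses and memory bounds [13,14]. The new point in the next lemma is that any non-trivial phase forces contraction at the full entropy rate, for every operator.

**Lemma 1.** *For all $\gamma,\lambda_*>0$ there is $c\in(0,1/8]$ with the following property. Suppose $\min_P\lambda_P\ge\lambda_*$ and $e^{i\theta}\ne1$. Put $s=c|1-e^{i\theta}|^2$ and $q=1/(1-s)$. Then for every $d$ and every operator $X$ on $\mathbb C^2\otimes\mathbb C^d$,*

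$$\|(\Phi_\theta\otimes\mathrm{id})(X)\|_q\le2^{-s(h(a)-\gamma)}\|X\|_q .$$

*Proof.* We omit the identity on $\mathbb C^d$. Note that $s\le1/2$. Normalise $\|X\|_q=1$. By duality, choose $Y$ with $\|Y\|_{1/s}=1$ and $\operatorname{tr}(Y\Phi_\theta(X))=\|\Phi_\theta(X)\|_q$. Polar decomposition gives $X=u\rho^{1-s}$ and $Y=\tau^sv$, where $u,v$ are unitary and $\rho,\tau$ are states. Define

$$\rho_P=P\rho P,\qquad R_P=\rho_P^{1/2},\qquad V_P=\omega_P\,vPuP,\qquad e_P=1-\operatorname{Re}\operatorname{tr}(\tau^sV_P\rho_P^{1-s}).$$

Then $\|\Phi_\theta(X)\|_q=1-\sum_P\lambda_Pe_P$. Since $1-x\le e^{-x}$, it suffices to show that

$$\sum_P\lambda_Pe_P\ge s\,(h(a)-\gamma)\ln2 .\tag{B1}$$

*Step 1: two lower bounds on $e_P$.* We expand in two eigenbases, as in [15]. Fix $P$. Let $\tau$ have eigenvalues $y_i$ with eigenvectors $|i\rangle$, and let $\rho_P$ have eigenvalues $x_j$ with eigenvectors $|j'\rangle$. Put

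$$A_{ij}=\langle i|j'\rangle,\quad A'_{ij}=\langle i|V_P|j'\rangle,\quad G_{ij}=y_i^sx_j^{1-s},\quad M_{ij}=sy_i+(1-s)x_j .$$

The arithmetic–geometric mean inequality gives $G_{ij}\le M_{ij}$. The matrices $A$ and $A'$ are unitary, so $\sum M_{ij}|A_{ij}|^2=\sum M_{ij}|A'_{ij}|^2=1$. Also $\operatorname{tr}(\tau^sV_P\rho_P^{1-s})=\sum G_{ij}A'_{ij}\overline{A_{ij}}$. Hence

$$e_P=\tfrac12\sum_{ij}(M_{ij}-G_{ij})\big(|A_{ij}|^2+|A'_{ij}|^2\big)+\tfrac12\sum_{ij}G_{ij}|A_{ij}-A'_{ij}|^2 .$$

Write $Q(\sigma)=\operatorname{tr}\tau^s\sigma^{1-s}$. Dropping the second sum gives

$$e_P\ge1-\tfrac12Q(\rho_P)-\tfrac12Q(V_P\rho_PV_P^\dagger).\tag{B2}$$

Using instead $|A_{ij}|^2+|A'_{ij}|^2\ge\frac12|A_{ij}-A'_{ij}|^2$ and $M_{ij}\ge x_j/2$ gives

$$e_P\ge\tfrac14\sum_{ij}M_{ij}|A_{ij}-A'_{ij}|^2\ge\tfrac18\|V_PR_P-R_P\|_2^2 .\tag{B3}$$

*Step 2: the phase forces near-orthogonality.* If $\sum_P\lambda_Pe_P>2s$, then (B1) holds because $h\le2$. Otherwise (B3) gives, for every $P$,

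$$\|V_PR_P-R_P\|_2\le\delta:=4\sqrt{s/\lambda_*}.$$

Let $\xi=u\rho^{1/2}$, so that $V_PR_P=\omega_PvP\xi P$. For a Pauli operator $S\ne I$, put $\xi_S=\operatorname{tr}(\xi^\dagger S\xi S)$ and $r_S=\operatorname{tr}(\rho^{1/2}S\rho^{1/2}S)\ge0$. Whenever $PP'\propto S$,

$$\langle V_PR_P,V_{P'}R_{P'}\rangle=\overline{\omega_P}\,\omega_{P'}\,\xi_S,\qquad\langle R_P,R_{P'}\rangle=r_S .$$

All four operators have unit $2$-norm, so these two numbers differ by at most $2\delta$. Taking $(P,P')=(I,S)$ gives $|e^{i\theta}\xi_S-r_S|\le2\delta$. Taking the other two Pauli operators, which carry equal phases, gives $|\xi_S-r_S|\le2\delta$. Therefore

$$r_S\le4\delta/|1-e^{i\theta}| .$$

Moreover, $\|V_PR_PV_P^\dagger-R_P\|_2\le2\delta$, so passing to these operators changes each overlap by at most $4\delta$. Thus both families, $\sigma_P=\rho_P$ and $\sigma_P=V_P\rho_PV_P^\dagger$, satisfy

$$\operatorname{tr}\sigma_P^{1/2}\sigma_{P'}^{1/2}\le\frac{12\delta}{|1-e^{i\theta}|}=48\sqrt{c/\lambda_*}=:\beta\qquad(P\ne P').\tag{B4}$$

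*Step 3: near-orthogonality gives the entropy.* Consider either family. Hölder's inequality gives

$$\|\sigma_P^{1/2}\sigma_{P'}^{1/2}\|_1\le\|\sigma_P^{1/4}\sigma_{P'}^{1/4}\|_2\le\sqrt\beta .$$

By Barnum and Knill [16], states $\sigma_i$ with priors $f_i$ can be identified with average error at most $\sum_{i\ne j}\sqrt{f_if_j}\,\|\sigma_i^{1/2}\sigma_j^{1/2}\|_1$. Uniform priors give a measurement $\{\Pi_P\}$ with

$$\zeta_P:=1-\operatorname{tr}\Pi_P\sigma_P\le\zeta:=12\sqrt\beta .$$

Take $c$ small enough that $\zeta\le1$. Put $\tau_P=\operatorname{tr}\Pi_P\tau$, so that $\sum_P\tau_P=1$.

For $0<s<1$, the quantity $\operatorname{tr}\tau^s\sigma^{1-s}$ cannot decrease when the same measurement is applied to both states [17]. The measurement $\{\Pi_P,I-\Pi_P\}$ therefore gives

$$Q(\sigma_P)\le(1-\zeta_P)^{1-s}\tau_P^s+\zeta_P^{1-s}.$$

For $0<x\le1$ we have $(1-x)^{1-s}\le1-x+sx$ and $x^{1-s}-x\le s\sqrt x\ln(1/x)\le2sx^{1/4}$. Hence

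$$1-Q(\sigma_P)\ge(1-\zeta)(1-\tau_P^s)-3s\zeta^{1/4}.$$

Hölder's inequality gives $\sum_P\lambda_P\tau_P^s\le\|\lambda\|_q$. Applying this to both families in (B2), we obtain

$$\sum_P\lambda_Pe_P\ge(1-\zeta)(1-\|\lambda\|_q)-3s\zeta^{1/4}.$$

As $c\to0$, both $\zeta$ and $s\le4c$ tend to zero. Also $\|\lambda\|_q=2^{-sH_q(\lambda)}$, where the Rényi entropy $H_q(\lambda)$ tends to $h(a)$ uniformly. So $(1-\|\lambda\|_q)/s\to h(a)\ln2$ uniformly, and (B1) holds for a small $c$ depending only on $\gamma$ and $\lambda_*$. ∎

Now let $\psi$ be any state of $n+k$ qubits. We have $\|\psi\|_q\le1$, and $\|X\|_1\le2^{(n+k)s}\|X\|_q$ for all operators on these qubits. Applying Lemma 1 to each of the $n$ system qubits in turn gives

$$\|(\Phi_\theta^{\otimes n}\otimes\mathrm{id})(\psi)\|_1\le2^{-sn\,(h(a)-\gamma-1-k/n)} .\tag{B5}$$

For small blocks we need a weaker bound that holds at every $a$.

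**Lemma 2.** *If $\min_P\lambda_P\ge\lambda_*$, then every pure state $\psi$ of $b$ qubits satisfies*

$$\|\Phi_\theta^{\otimes b}(\psi)\|_1\le1-\tfrac18(\lambda_*/2)^b|1-e^{i\theta}|^2 .$$

*Proof.* Choose a unitary $U$ with $\operatorname{tr}(U\Phi_\theta^{\otimes b}(\psi))=\|\Phi_\theta^{\otimes b}(\psi)\|_1$. Put $d_E=\big\|e^{i\theta|E|}UE|\psi\rangle-E|\psi\rangle\big\|$ and $\lambda_E=\prod_i\lambda_{E_i}\ge\lambda_*^b$. Then

$$1-\|\Phi_\theta^{\otimes b}(\psi)\|_1=\tfrac12\sum_E\lambda_Ed_E^2 .\tag{B6}$$

Since $\sum_S\langle\psi|S|\psi\rangle^2=2^b$, some Pauli operator $S\ne I$ has $\langle\psi|S|\psi\rangle^2\ge2^{-b-1}$.

Choose $E$ as follows. It is the identity outside the support of $S$ and at one site of the support. At each other site $i$ of the support, $E_i\notin\{I,S_i\}$. Then $E'\propto ES$ has weight $|E|+1$. Because $U$ preserves inner products,

$$|1-e^{i\theta}|\,|\langle\psi|S|\psi\rangle|\le d_E+d_{E'} .$$

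Keep only the terms $E$ and $E'$ in (B6), and use $d_E^2+d_{E'}^2\ge\frac12(d_E+d_{E'})^2$. ∎

## Appendix C: Indistinguishable Noise Processes

We convert these bounds into a pair of physical channels. Building a hard pair from a signed measure with a small transform is a method used in population recovery [18].

Let $t=\lfloor\alpha n\rfloor$ and $a=t/n$. For large $n$, the $\lambda_P$ are bounded below by some $\lambda_*>0$ that depends only on $\alpha$. Consider a class of protocols in which, given the classical record, the input to every call is a mixture of states from a set $\mathcal S$. Maps act as the identity on any memory. Define

$$\mu(\theta_0)=\sup\big\{\|\Phi_\theta^{\otimes n}(\psi)\|_1:\ \psi\in\mathcal S,\ \theta_0\le|\theta|\le\pi\big\}.$$

**Lemma 3.** *For $0<\epsilon<1/2$ there is $c_\epsilon>0$ such that, for large $n$ and $1\le g\le\sqrt n/\log n$, estimating $F_t$ at resolution $g$ takes at least*

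$$\frac{c_\epsilon}{n\,\mu(c_\epsilon/g)}$$

*calls. The bound with $g=1$ also holds for estimating $p_t$.*

*Proof.* Let $\eta=(1/2-\epsilon)/4$. Fix a smooth even function $\widehat\varphi:\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put $\varphi(x)=\frac1{2\pi}\int\widehat\varphi(y)e^{ixy}dy$. Set

$$c_\epsilon=\min\{\eta/8,\ \eta/\|\varphi'\|_{L^1}\},\qquad\theta_0=c_\epsilon/g,\qquad\mu=\mu(\theta_0).$$

The real sequence $K(j)=\theta_0\varphi(\theta_0j)$ has Fourier series $\widehat\varphi(\theta/\theta_0)$ on $[-\pi,\pi]$. It satisfies

$$\sum_j|K(j)-K(j-g)|\le g\theta_0\|\varphi'\|_{L^1}\le\eta .$$

Define $D(j)=\delta_{j,0}-\delta_{j,g}-K(j)+K(j-g)$. Its Fourier series is

$$\widehat D(\theta)=\sum_jD(j)e^{-ij\theta}=(1-e^{-ig\theta})\big(1-\widehat\varphi(\theta/\theta_0)\big).$$

This is bounded by $2$ in modulus and vanishes for $|\theta|\le\theta_0$.

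Let $\mathcal N_m$ be the channel that applies a uniformly random Pauli operator of weight $m$, and let $B(m)=\binom nma^m(1-a)^{n-m}$. Then

$$\Phi_\theta^{\otimes n}=\sum_mB(m)e^{im\theta}\mathcal N_m .$$

The mode of $B$ is $t$, so $B(m)\le B(t)$ and $B(t)\ge1/(n+1)$. For $0\le m\le n$, put $\Delta_m=D(m-t)B(m)/B(t)$. Fourier inversion gives

$$\sum_m\Delta_m\mathcal N_m=\frac1{2\pi B(t)}\int_{-\pi}^{\pi}\widehat D(\theta)e^{-it\theta}\,\Phi_\theta^{\otimes n}\,d\theta .$$

Hence, for every $\psi\in\mathcal S$,

$$\Big\|\sum_m\Delta_m\mathcal N_m(\psi)\Big\|_1\le\mu':=2(n+1)\mu .$$

Taking the trace gives $|\sum_m\Delta_m|\le\mu'$. If $\mu'>\eta/2$, the claimed bound is at most $1$ and there is nothing to prove. So assume $\mu'\le\eta/2$.

Subtract $\sum_m\Delta_m$ from the entry $\Delta_t$. The resulting vector $\Delta'$ sums to zero, and $\|\sum_m\Delta'_m\mathcal N_m(\psi)\|_1\le2\mu'$. For large $n$,

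$$\frac{B(t+g)}{B(t)}=\prod_{j=0}^{g-1}\frac{1-j/(n-t)}{1+(j+1)/t}\ge1-\frac{g^2}{n-t}-\frac{g^2}{t}\ge1-\frac\eta2 .$$

So $\Delta'$ is within $\ell_1$ distance $2\eta$ of the vector $\delta_{m,t}-\delta_{m,t+g}$.

The positive and negative parts of $\Delta'$ have a common mass $Z\in[1-\eta,1+\eta]$. Divide them by $Z$ to obtain probability distributions $p^+$ and $p^-$, and set $\Lambda^\pm=\sum_mp^\pm_m\mathcal N_m$. These Pauli channels satisfy

$$p^+_t\ge1-3\eta,\qquad p^-_{t+g}\ge1-3\eta,\qquad\|(\Lambda^+-\Lambda^-)(\psi)\|_1\le4\mu'\quad(\psi\in\mathcal S).$$

Since $3\eta+\epsilon<1/2$, a valid estimate of $F_t$ at resolution $g$ exceeds $1/2$ for $\Lambda^+$ and is below $1/2$ for $\Lambda^-$. When $g=1$, the same is true of an estimate of $p_t$. The two output distributions of a successful protocol are therefore at $\ell_1$ distance at least $2/3$.

Now replace $\Lambda^+$ by $\Lambda^-$ in its $N$ calls, one call at a time. Given the classical record, the input to the replaced call is a mixture of states in $\mathcal S$. Later operations do not increase trace distance. Each replacement thus changes the output by at most $4\mu'$. It follows that $4\mu'N\ge2/3$, and so $N\ge1/(24n\mu)\ge c_\epsilon/(n\mu)$. ∎

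**Lower bound in Theorem 2.** Let $\mathcal S$ contain all states of $n+k$ qubits, and put $\gamma=(h(\alpha)-1-\kappa)/3$. For large $n$ we have $h(a)-\gamma-1-k/n\ge\gamma$. Since $|1-e^{i\theta}|\ge2|\theta|/\pi$ on $[-\pi,\pi]$, inequality (B5) gives

$$\mu(c_\epsilon/g)\le\exp(-\Omega(n/g^2)).$$

Apply Lemma 3. Its factor $1/n$ is absorbed because $n/g^2\ge\log^2n$. ∎

**Lower bounds in Theorem 3.** Let $\mathcal S$ contain the pure states that are products over blocks of size at most $b$. There are at least $n/b$ blocks, and the trace norm is multiplicative. Lemma 2 therefore gives

$$\mu(c_\epsilon)\le\exp\!\Big[-\frac n{8b}\Big(\frac{\lambda_*}2\Big)^b\Big(\frac{2c_\epsilon}\pi\Big)^2\Big]\le\exp(-nC^{-b})$$

for a suitable $C$. Apply Lemma 3 with $g=1$.

For $b=1$ and $n\ge2w$, place the pair $\Lambda^\pm$ with $\alpha=1/2$ on $2w$ of the qubits, and leave the others noiseless. A product probe factorises across this division, so $2^{\Omega(w)}$ calls are needed. ∎

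## Appendix D: Statistical Analysis of Product Probes

It remains to prove the upper bounds in Theorems 2 and 3. Use the experiment of [1]: prepare $|0\rangle^{\otimes n}$, apply $\Lambda$ conjugated by random single-qubit Clifford gates, and record the Hamming weight $H$ of the outcome. Given the error weight $W$, the variable $H$ is binomial with parameters $W$ and $2/3$. So for every complex $x$,

$$\mathbb E\big[z(x)^H\big]=\mathbb E\big[x^W\big],\qquad z(x)=\frac{3x-1}2 .\tag{D1}$$

**Upper bound in Theorem 3.** On the circle $|x|=1/3$ we have $|z(x)|\le1$. By Cauchy's formula,

$$\frac1{2\pi i}\oint_{|x|=1/3}x^{-w-1}z(x)^H\,dx$$

is an unbiased estimator of $p_w$ with modulus at most $3^w$. Hence $O(9^w\epsilon^{-2})$ runs suffice, for every $n$. This is the standard inversion of binomial loss; at $w=0$ it is the estimator $(-1/2)^H$ of [3]. ∎

**Upper bound in Theorem 2.** Let $\theta_1=11/(\epsilon g)$. If $\theta_1>\pi$, let $f$ be the indicator function of $\{0,\dots,t\}$. Otherwise, let $f$ be the indicator function of $\{-g,\dots,t+\lfloor g/2\rfloor\}$ convolved with the Fejér kernel

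$$J(j)=\frac1{2\pi}\int_{-\theta_1}^{\theta_1}\Big(1-\frac{|\theta|}{\theta_1}\Big)e^{ij\theta}d\theta=\frac{2\sin^2(j\theta_1/2)}{\pi\theta_1j^2}.$$

This kernel is a probability distribution on $\mathbb Z$, and

$$\sum_{|j|\ge g/2}J(j)\le\frac{16}{\pi\theta_1g}\le\frac\epsilon2 .$$

In both cases $0\le f\le1$, with $f\ge1-\epsilon/2$ on $\{0,\dots,t\}$ and $f(m)\le\epsilon/2$ for $m\ge t+g$. Thus

$$F_t-\epsilon/2\le\mathbb E f(W)\le F_{t+g-1}+\epsilon/2 .$$

The Fourier series $\widehat f$ is bounded by $3n$ and vanishes on the part of $[-\pi,\pi]$ where $|\theta|>\theta_1$. By (D1),

$$\frac1{2\pi}\int_{-\pi}^{\pi}\widehat f(\theta)\,z(e^{i\theta})^H\,d\theta$$

is an unbiased estimator of $\mathbb Ef(W)$. We have $H\le n$ and

$$|z(e^{i\theta})|^2=1+\tfrac32(1-\cos\theta)\le e^{3\theta^2/4},$$

so the estimator has modulus at most $3n\,e^{3n\theta_1^2/8}$. Its mean is found to within $\epsilon/2$ from

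$$O\big(n^2\epsilon^{-2}e^{3n\theta_1^2/4}\big)=\exp(O(n/g^2))$$

runs. Finally, $p_t=F_t-F_{t-1}$ is obtained by taking $g=1$ and precision $\epsilon/2$. ∎
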